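\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand\theMainTheorem{\Alph{MainTheorem}}
\newtheorem{MainCorollary}{Corollary}[MainTheorem]
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\renewcommand\theenumi{\alph{enumi}}

\newcommand{\Sn}[1][n]{\mathfrak S_{#1}}
\newcommand{\An}[1][n]{\mathfrak A_{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\R}{\mathscr R_\alpha}
\newcommand{\Hh}{\widehat{\mathscr H}}
\newcommand{\Pol}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
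\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Gradings on alternating groups in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $2$-blocks of the alternating groups can be graded. A block of weight $w\ge2$ has a non-trivial $\Z$-grading if and only if $w$ is odd or $w=2$. For odd $w$ we give a homogeneous presentation of quiver Hecke type, and we show that the grading is essentially unique when $w\ge5$. For even $w\ge4$ the identity component of the outer automorphism group is unipotent, so no algebra derived equivalent to the block has a non-trivial grading. Along the way we find generators for the first Hochschild cohomology of the symmetric groups in characteristic~$2$, and prove that the Brundan--Kleshchev grading on a $2$-block of weight at least~$4$ is essentially unique.
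\end{abstract}

\maketitle

\section*{Introduction}

Brundan and Kleshchev~\cite{BK} and Rouquier~\cite{R:2KM} identified the blocks of the symmetric group $\Sn$ with cyclotomic quiver Hecke algebras, and so equipped them with a $\Z$-grading. Boys and Mathas~\cite{BM} showed that this grading passes to the alternating group~$\An$ over large enough fields of characteristic different from~$2$. Their method realises $F\An$ as the fixed points of the sign automorphism of $F\Sn$. In characteristic~$2$ this automorphism is the identity and the method gives no information. This paper settles the question in characteristic~$2$, where the answer depends on the block.

Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field~$F$. A $\Z$-grading on $\Lambda$ is the same thing as a homomorphism $\mathbb G_m\to\Aut(\Lambda)$. The grading is \textbf{trivial} if $\mathbb G_m$ acts by inner automorphisms. Equivalently, it is graded Morita equivalent to the grading concentrated in degree zero. The \textbf{rank} of $\Out(\Lambda)$ is the dimension of its maximal tori. Rank zero means that every grading is trivial. Rank one means that there is a non-trivial grading, and that it is unique up to rescaling and graded Morita equivalence; see \cite[\S5]{R:Aut} and \cite[\S2]{Bo:dihedral}.

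Suppose that $F$ has characteristic~$2$ and that $B$ is a block of $F\Sn$ of weight $w\ge1$. Then $A=B\cap F\An$ is a block of $F\An$, which we also say has \textbf{weight}~$w$. Its defect groups are conjugate to the Sylow $2$-subgroups of $\An[2w]$, and the blocks with $w\ge2$ are exactly the blocks of $F\An$ of positive defect~\cite{Olsson}.

\begin{MainTheorem}\label{T:Main}
Let $F$ be an algebraically closed field of characteristic~$2$ and let $A$ be a block of $F\An$ of weight $w\ge2$.
\begin{enumerate}
\item If $w$ is even and $w\ge4$ then every $\Z$-grading on $A$ is trivial. That is, the identity component of $\Out(A)$ is unipotent.
\item If $w$ is odd, or $w=2$, then $A$ has a non-trivial $\Z$-grading. If $w$ is odd and $w\ge5$ then $\Out(A)$ has rank one.
\end{enumerate}
\end{MainTheorem}

Part~(a) concerns all gradings on $A$, whether or not they are related to a grading on~$B$. Its smallest instance is the principal block of $\An[8]\cong\mathrm{GL}_4(2)$. The blocks of weights $2$ and $3$ have dihedral defect groups, and gradings on such blocks were classified by Bogdanic~\cite{Bo:dihedral}. Bogdanic also found blocks with quaternion defect groups that have only trivial gradings~\cite{Bo:existence}. Those arguments use the quivers and relations of tame blocks, whereas the blocks of weight $w\ge4$ are wild.

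Together with \cite{BM}, Theorem~\ref{T:Main} answers the question in every characteristic.

\begin{MainCorollary}\label{C:AllPrimes}
Let $F$ be algebraically closed of characteristic $p>0$. A block of $F\An$ of positive defect fails to have a non-trivial grading if and only if $p=2$ and its weight is even and at least~$4$. When $p=2$, all of the blocks of positive defect have non-trivial gradings if and only if $n\le7$ or $n=10$.
\end{MainCorollary}

Passing to an equivalent algebra does not help.

\begin{MainCorollary}\label{C:Derived}
Let $A$ be as in Theorem~\ref{T:Main}(a). Then no finite dimensional algebra with a non-trivial grading is derived equivalent to~$A$, and no self-injective algebra with a non-trivial grading is stably equivalent of Morita type to~$A$.
\end{MainCorollary}

Our starting point is a quiver Hecke description of every block. Let $\R$ be the cyclotomic quiver Hecke algebra corresponding to~$B$, with generators $e(\bi)$, $y_r$ and $\psi_r$; see Definition~\ref{D:KLR}. We halve the usual degrees, so that $\deg y_r=1$.

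\begin{MainTheorem}\label{T:KLR}
Let $F$ be any field of characteristic~$2$, let $B$ be a block of $F\Sn$ of weight~$w$ and set $A=B\cap F\An$. Suppose that $\mathbb F_4\subseteq F$ or that $w$ is odd.
\begin{enumerate}
\item The algebra $\R$ has a derivation $\partial$ of degree $-1$ such that $\partial e(\bi)=\partial\psi_r=0$ and $\partial\big(y_re(\bi)\big)=i_re(\bi)$. There is an isomorphism $B\cong\R$ that restricts to an isomorphism
\[A\cong\{a+\partial a\mid a\in\R\text{ is a sum of elements of even degree}\}.\]
\item Suppose that $w$ is odd. Then $A$ is isomorphic to the $\Z$-graded algebra obtained from Definition~\ref{D:KLR} by adjoining a central generator $\pi$ of degree~$2$, imposing the relation $y_1+\dots+y_n=0$, and replacing the quadratic relation for $i_r\ne i_{r+1}$ with
\[\psi_r^2e(\bi)=\big((y_r+y_{r+1})^2+\pi\big)e(\bi).\]
\end{enumerate}
\end{MainTheorem}

To control arbitrary gradings we study derivations. Let $s_r=(r,r+1)$ and let $x_r=\sum_{t<r}(t,r)$ be the Jucys--Murphy elements.

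\begin{MainTheorem}\label{T:Sym}
Let $F$ be an algebraically closed field of characteristic~$2$.
\begin{enumerate}
\item For $j\ge0$ there is a derivation $L_j$ of $F\Sn$ such that
\[L_j(x_r)=x_r^{j+1}\qquad\text{and}\qquad L_j(s_r)=\sum_{a+b=j}x_r^ax_{r+1}^bs_r.\]
These derivations generate $\HH^1(F\Sn)$ as a module over the centre.
\item If $B$ is a block of $F\Sn$ of weight at least $4$ then $\Out(B)$ has rank one.
\end{enumerate}
\end{MainTheorem}

The dimension of $\HH^1(F\Sn)$ was found by Benson, Kessar and Linckelmann~\cite{BKL}. The derivations $L_j$ are analogues of the Witt algebra actions on simply laced quiver Hecke algebras considered by Grlj and Lauda~\cite{GL}.

Here is the idea behind Theorem~\ref{T:Main}(a). We show that, up to inner and nilpotent derivations, every derivation of $A$ is a multiple of one derivation~$E_0$, which comes from a $\Z/2\Z$-grading. The Euler derivation of a $\Z$-grading is integrable, so the classical first obstruction to integrability~\cite{Ger} vanishes for it. We detect this obstruction for~$E_0$ by applying the Brauer homomorphism at the involution $(1,2)(3,4)(5,6)(7,8)$.

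Section~\ref{S:KLR} constructs quiver Hecke generators that are compatible with the parity of permutations and proves Theorem~\ref{T:KLR}. Section~\ref{S:Der} describes the derivations of $F\Sn$, computes their images under Brauer homomorphisms and proves Theorem~\ref{T:Sym}. Section~\ref{S:Alt} descends to $\An$ and proves Theorem~\ref{T:Main} and its corollaries.

\section{Quiver Hecke algebras and the sign derivation}\label{S:KLR}

This section replaces the sign automorphism with a derivation and describes this derivation in terms of the quiver Hecke generators. Until the proof of Corollary~\ref{C:AllPrimes}, $F$ is a field of characteristic~$2$.

\subsection{Gradings and Euler derivations}
Let $\Lambda$ be a finite dimensional $F$-algebra. Write $\ad a=[a,-]$ and let $\HH^1(\Lambda)$ be the space of derivations of $\Lambda$ modulo inner derivations. The square of a derivation is a derivation, and squaring is well defined on $\HH^1(\Lambda)$. The \textbf{Euler derivation} of a $\Z$-grading multiplies the elements of degree $d$ by~$d$.

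If $F$ is algebraically closed and a torus acts on $\Lambda$, then a primitive idempotent of the fixed-point subalgebra is primitive in~$\Lambda$. Indeed, taking fixed points is exact, so it is enough to check this modulo the radical, where it is clear.

\begin{Lemma}\label{L:Rank}
Suppose that $F$ is algebraically closed. Let $\mathfrak p$ and $\mathfrak q$ be subspaces of $\HH^1(\Lambda)$ such that each element of $\mathfrak p$ is the class of a nilpotent derivation. If $\mathfrak p+\mathfrak q$ contains the class of the Euler derivation of every $\Z$-grading on~$\Lambda$, then $\Out(\Lambda)$ has rank at most $\dim\mathfrak q$.
\end{Lemma}

\begin{proof}
Let $T$ be a maximal torus of $\Aut(\Lambda)$. It maps onto a maximal torus of $\Out(\Lambda)$, and it grades $\Lambda$ by its character group~$X$. Write $1=\sum_if_i$ as a sum of orthogonal primitive idempotents of degree zero. Form the graph with an edge of degree $\chi$ from $i$ to $j$ whenever $f_i\Lambda_\chi f_j\ne0$. Let $X_0\subseteq X$ be generated by the degrees of the closed walks, where an edge traversed backwards counts negatively. Using a spanning forest, choose $\chi_i\in X$ so that $\chi-\chi_i+\chi_j\in X_0$ for every edge. The subgroup of $T$ on which $X_0$ is trivial acts by inner automorphisms, so the rank of $\Out(\Lambda)$ is at most that of~$X_0$.

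Give $f_i\Lambda_\chi f_j$ degree $\chi-\chi_i+\chi_j$. For $\theta\in\Hom(X_0,F)$ let $\delta_\theta$ multiply each homogeneous element by $\theta$ of its new degree. Then $\delta_\theta$ is a linear combination of Euler derivations. Suppose that $\delta_\theta=\ad a$. Then $a=\sum_if_iaf_i$, and $f_iaf_i$ has a single eigenvalue $\lambda_i$ in the local algebra $f_i\Lambda f_i$. So $\delta_\theta$ acts on $f_i\Lambda f_j$ as $\lambda_i-\lambda_j$. Hence, $\theta$ vanishes on all closed walks and $\theta=0$. Since $\delta_\theta^2=\delta_{\theta^2}$, the class of $\delta_\theta$ belongs to $\mathfrak p$ only if $\theta=0$. Therefore, $\Hom(X_0,F)$ embeds in $(\mathfrak p+\mathfrak q)/\mathfrak p$.
\end{proof}

\subsection{Blocks and quiver Hecke algebras}
Let $I=\{0,1\}\subseteq F$. For $\bi\in I^n$ let $e(\bi)\in F\Sn$ be the idempotent projecting onto the simultaneous generalised eigenspace on which $x_r$ has eigenvalue~$i_r$. For $\alpha=(n_0,n_1)$ let $I^\alpha$ be the set of sequences with $n_0$ zeros and $n_1$ ones. The block idempotents of $F\Sn$ are the non-zero sums $\sum_{\bi\in I^\alpha}e(\bi)$.

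Fix such an $\alpha$, let $B$ be the corresponding block and set $A=B\cap F\An$. We use the same symbol for an element of $F\Sn$ and its image in~$B$. The weight of $B$ is $w=n_0-(n_0-n_1)^2$, so
\begin{equation}\label{E:parity}
w\equiv n_1\pmod 2.
\end{equation}

\begin{Definition}[Khovanov--Lauda~\cite{KL}, Rouquier~\cite{R:2KM}]\label{D:KLR}
The algebra $\R$ is generated by orthogonal idempotents $e(\bi)$, for $\bi\in I^\alpha$, with sum~$1$, commuting elements $y_1,\dots,y_n$ that commute with the $e(\bi)$, and elements $\psi_1,\dots,\psi_{n-1}$. The remaining relations are $y_1=0$, $e(\bi)=0$ if $i_1=1$, and
\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\\
\psi_ry_t=y_t\psi_r\ \text{ if }t\ne r,r+1,\qquad \psi_r\psi_t=\psi_t\psi_r\ \text{ if }|r-t|>1,\\
(\psi_ry_{r+1}+y_r\psi_r)e(\bi)=(y_{r+1}\psi_r+\psi_ry_r)e(\bi)=\delta_{i_ri_{r+1}}e(\bi),\\
\psi_r^2e(\bi)=\begin{cases}0,&\text{if }i_r=i_{r+1},\\(y_r+y_{r+1})^2e(\bi),&\text{otherwise,}\end{cases}\\
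(\psi_r\psi_{r+1}\psi_r+\psi_{r+1}\psi_r\psi_{r+1})e(\bi)=\begin{cases}(y_r+y_{r+2})e(\bi),&\text{if }i_r=i_{r+2}\ne i_{r+1},\\0,&\text{otherwise.}\end{cases}
\end{gather*}
It is graded by $\deg e(\bi)=0$ and $\deg y_r=1$, with $\deg\psi_re(\bi)=-1$ if $i_r=i_{r+1}$ and $\deg\psi_re(\bi)=1$ otherwise.
\end{Definition}

By \cite{BK}, $\R\cong B$. By \cite[\S6]{HM}, $\R$ has a non-degenerate trace form that vanishes in all degrees except~$w$.

The \textbf{sign derivation} $D$ of $F\Sn$ is the linear map that kills the even permutations and fixes the odd ones. Then $D^2=D$, $Dx_r=x_r$ and $De(\bi)=0$, and $A$ is the kernel of $D$ on~$B$. We call $b$ \textbf{even} if $Db=0$ and \textbf{odd} if $Db=b$. This parity should not be confused with the parity of the degree.

\subsection{Odd quiver Hecke generators}\label{SS:Gens}
The degenerate affine Hecke algebra is generated by $F[x_1,\dots,x_n]$ and $\Sn$, subject to $s_rx_r=x_{r+1}s_r+1$ and $s_rx_t=x_ts_r$ for $t\ne r,r+1$. Let $\Hh$ be its completion at the maximal ideal of the symmetric polynomials determined by~$\alpha$. Then $B=\Hh/(x_1)$, and the polynomial subalgebra completes to
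\[\Pol=\bigoplus_{\bi\in I^\alpha}F[[y_1,\dots,y_n]]e(\bi),\qquad\text{where }x_re(\bi)=(y_r+i_r)e(\bi).\]
The derivation $D$ lifts to $\Hh$, with $x_r$ and $s_r$ odd. Let $\K$ be the total ring of fractions of~$\Pol$ and set
\[v_r=x_r+x_{r+1}\qquad\text{and}\qquad\phi_r=s_r+v_r^{-1}.\]
The localisation $\K\otimes_\Pol\Hh$ is generated by $\K$ and the intertwiners $\phi_r$, subject to the braid relations, $\phi_rh=s_r(h)\phi_r$ for $h\in\K$, and $\phi_r^2=1+v_r^{-2}$. Finally, set
\[p=y_1+\dots+y_n\qquad\text{and}\qquad z=x_1+\dots+x_n=n_1+p.\]
The element $z$ is odd and central. By \eqref{E:parity}, it is invertible exactly when $w$ is odd.

As in \cite{BM}, the generators of \cite{BK} must be adjusted before they are compatible with the sign.

\begin{Proposition}\label{P:Gens}
Suppose that $\mathbb F_4\subseteq F$ or that $w$ is odd. Then there is an isomorphism $\R\cong B$, given by the elements $y_r$ and $e(\bi)$ above, under which every $\psi_r$ is odd.
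\end{Proposition}

\begin{proof}
If $\mathbb F_4\subseteq F$ set $\hat x_r=x_r$. Otherwise, set $\hat x_re(\bi)=(x_r+i_rz)e(\bi)$, which has zero constant term. In both cases $\hat x_r$ is odd. On the components of $\Pol$ with $i_r=i_{r+1}$ we have $\hat x_r+\hat x_{r+1}=v_r$, and by Hensel's lemma there is a unique solution to
\[V_r+\hat x_r\hat x_{r+1}V_r^2=1\]
with a prescribed constant term. This constant term is $1$ if $\hat x_r$ has constant term~$0$, and otherwise it is a fixed element of $\mathbb F_4\setminus\mathbb F_2$. By uniqueness $s_r(V_r)=V_r$, and applying $D$ to the equation shows that $V_r$ is even. So $U_r=1+\hat x_rv_rV_r$ is an even unit and $U_r\,s_r(U_r)=1+v_r^2$. Define
\[e(\bi)\bar s_r=\begin{cases}
e(\bi)v_rU_r^{-1}\phi_r,&\text{if }i_r=i_{r+1},\\
e(\bi)\phi_r,&\text{if }(i_r,i_{r+1})=(1,0),\\
e(\bi)v_r^2(1+v_r)^{-2}\phi_r,&\text{if }(i_r,i_{r+1})=(0,1).
\end{cases}\]
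Then $\bar s_r^2=1$. Moreover, $\bar s_r=q(x_r,x_{r+1})\phi_r$ for one function $q$ of two variables with $\Sn$-invariant coefficients, so the $\bar s_r$ satisfy the braid relations. They identify $\K\otimes_\Pol\Hh$ with $\K\rtimes\Sn$.

In the three cases above, let $e(\bi)\psi_r$ be $e(\bi)$ times $(y_r+y_{r+1})^{-1}(\bar s_r+1)$, $\bar s_r$ and $(y_r+y_{r+1})^2\bar s_r$, respectively. These are the operators of the polynomial representation \cite[Proposition~3.12]{R:2KM}. So they satisfy all of the relations in Definition~\ref{D:KLR}, apart from the two that together say $x_1=0$. Explicitly,
\begin{equation}\label{E:psi}
e(\bi)\psi_r=\begin{cases}
e(\bi)U_r^{-1}(s_r+\hat x_rV_r),&\text{if }i_r=i_{r+1},\\
e(\bi)(s_r+v_r^{-1}),&\text{if }(i_r,i_{r+1})=(1,0),\\
e(\bi)v_r^2(s_r+v_r^{-1}),&\text{if }(i_r,i_{r+1})=(0,1).
\end{cases}
\end{equation}
In the last two cases $v_r=1+y_r+y_{r+1}$ is a unit. Hence, $\psi_r$ is an odd element of $\Hh$, and $\Hh$ is generated by $\Pol$ and the~$\psi_r$. We obtain a surjection $\R\to B$, which is an isomorphism because the two algebras have the same dimension.
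\end{proof}

From now on we identify $B$ with $\R$ in this way. Write $B=\bigoplus_dB_d$ and $B_{\ge d}=\bigoplus_{j\ge d}B_j$. Let $E$ be the Euler derivation of this grading and set $\partial=D+E$.

\begin{proof}[Proof of Theorem~\ref{T:KLR}(a)]
By Proposition~\ref{P:Gens}, $\partial$ acts on the generators as stated. So it is homogeneous of degree $-1$ and $\partial^2=0$. If $a$ is a sum of elements of even degree and $a'$ is a sum of elements of odd degree, then $D(a+a')=(a'+\partial a)+\partial a'$. This vanishes if and only if $a'=\partial a$.
\end{proof}

Let $Z$ be the centre of~$B$. For $i\in I$ let $\epsilon_{i,d}\,e(\bi)$ be the $d$th elementary symmetric polynomial in $\{y_r\mid i_r=i\}$, multiplied by $e(\bi)$, and set $p_i=\epsilon_{i,1}$. The centre of $F\Sn$ consists of the symmetric polynomials in the Jucys--Murphy elements~\cite{Murphy}, so the elements $\epsilon_{i,d}$ generate~$Z$. In particular, $Z$ is non-negatively graded, $Z_0=F$ and $Z_1=Fp_0+Fp_1$. Further, $\partial\epsilon_{0,d}=0$ and $\partial\epsilon_{1,d}=(n_1-d+1)\epsilon_{1,d-1}$, so
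\begin{equation}\label{E:dZ}
\begin{cases}
\partial Z_1=0\text{ and }\partial Z_2\subseteq Fp_1,&\text{if $w$ is even},\\
\partial p=1,\ \partial p_0=0\text{ and }\partial Z_2\subseteq Fp_0,&\text{if $w$ is odd}.
\end{cases}
\end{equation}
For any group algebra, let $\tau$ be the linear map giving the coefficient of the identity element. On $B$ it differs from the homogeneous trace form by a unit of~$Z$. Therefore,
\begin{equation}\label{E:trace}
\tau(B_{\ge w+1})=0\qquad\text{and}\qquad\tau(B_w)\ne0.
\end{equation}

\subsection{A presentation in odd weight}
When $w$ is odd, the odd central unit $z$ converts the kernel of $\partial$ into the kernel of~$D$.

\begin{proof}[Proof of Theorem~\ref{T:KLR}(b)]
The kernel $B^\partial$ of $\partial$ is a graded subalgebra of~$B$. Since $\partial p=1$, we have $a=\partial(pa)$ for $a\in B^\partial$. So $B^\partial$ is also the image of $\partial$, and $\dim B^\partial=\frac12\dim B=\dim A$. If $a\in B^\partial$ has degree $d$ then $D(az^d)=2d\,az^d=0$. Thus, $a\mapsto az^{\deg a}$ is an algebra homomorphism $B^\partial\to A$. It is injective because $z=1+p$, so it is an isomorphism.

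Let $A'$ be the algebra defined by the presentation in the theorem, and write its polynomial generators as $Y_r$. There is a homogeneous homomorphism $A'\to B^\partial$ that fixes $e(\bi)$ and $\psi_r$ and sends $Y_re(\bi)\mapsto(y_r+i_rp)e(\bi)$ and $\pi\mapsto p^2$. Extend it to $A''=A'[t]/(t^2+\pi)\to B$ by $t\mapsto p$. The assignment $y_re(\bi)\mapsto(Y_r+i_rt)e(\bi)$ respects the relations of $B$ and sends $p$ to $n_1t=t$, so it defines an inverse. As $A''$ is free of rank two over $A'$, the map $A'\to B^\partial$ is injective and $\dim A'=\frac12\dim B$. Hence, $A'\cong B^\partial\cong A$.
\end{proof}

\section{Derivations of the symmetric group algebras}\label{S:Der}

This section finds all of the derivations of $B$ and develops a test that separates those of small degree. For the rest of the paper $F$ is algebraically closed. In particular, $\hat x_r=x_r$, so \eqref{E:psi} expresses $\psi_r$ in terms of $s_r$, $x_r$ and $x_{r+1}$ by a formula that does not depend on $r$, $n$ or~$\alpha$.

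\subsection{Witt derivations}
Let $f=(f_0,f_1)\in yF[y]\times F[y]$. Let $X_f$ be the continuous derivation of $\Pol$ with $X_f(y_re(\bi))=f_{i_r}(y_r)e(\bi)$. It extends to $\K$ and commutes with~$\Sn$. The element $g_r=X_f(v_r)/v_r$ belongs to $\Pol$ and is a symmetric function of $x_r$ and $x_{r+1}$.

\begin{Lemma}\label{L:Witt}
There are derivations $d_f$ and $\partial_f$ of $B$, both induced by $X_f$ on the image of $\Pol$, such that
\[d_f(s_r)=g_rs_r\qquad\text{and}\qquad\partial_f\big(e(\bi)\psi_r\big)=\delta_{i_ri_{r+1}}g_re(\bi)\psi_r.\]
They have the same class in $\HH^1(B)$.
\end{Lemma}

\begin{proof}
Extend $X_f$ to $\K\otimes_\Pol\Hh$ by $d_f(\phi_r)=g_r\phi_r$. This respects the quadratic relation because $2g_r=0$ and $X_f$ kills squares. It respects the braid relations because both sides are multiplied by the same sum of values of~$g$. Then $d_f(s_r)=g_r\phi_r+g_rv_r^{-1}=g_rs_r$. Define a second extension by $\partial_f(\bar s_r)=0$. This gives the stated formula for $\partial_f(\psi_r)$. Both derivations preserve $\Hh$. As $f_0(0)=0$, both preserve the ideal~$(x_1)$.

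We have $d_f(\bar s_r)=h_r\bar s_r$, where $h_r=X_f(U_r)/U_r$ if $i_r=i_{r+1}$ and $h_r=g_r$ otherwise. In both cases $h_r$ is a symmetric function of $x_r$ and $x_{r+1}$ that is divisible by $v_r$ in~$\Pol$. Define $m$ by $m(x_r,x_{r+1})=x_rh_r/v_r$ and set $a=\sum_{r<t}m(x_r,x_t)\in\Pol$. Then $a+s_r(a)=h_r$, so $d_f=\partial_f+\ad a$.
\end{proof}

Write $\partial_{i,j}$ for $\partial_f$ when $f_i=y^j$ and $f_{1-i}=0$, where $(i,j)\ne(0,0)$. This derivation is homogeneous of degree $j-1$. Note that $\partial_{1,0}=\partial$, and set $E_i=\partial_{i,1}$. Computing on $\K$ gives
\begin{equation}\label{E:bracket}
[\partial,\partial_{0,j}]=0\qquad\text{and}\qquad[\partial,\partial_{1,j}]=j\,\partial_{1,j-1}.
\end{equation}

A polynomial $f\in xF[x]$ determines the pair $(f(y),f(1+y))$. Taking all blocks together gives a derivation $d_f$ of $F\Sn$ with $d_f(x_r)=f(x_r)$. The derivations of Theorem~\ref{T:Sym} are $L_j=d_{x^{j+1}}$. Since $L_0=D$, the derivations $E$ and $E_0+E_1$ have the same class in $\HH^1(B)$.

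\subsection{A basis for $\HH^1(F\Sn)$}
For a derivation $\delta$ of $F\Sn$ and $h\in\Sn$ set $c_\delta(h)=\delta(h)h^{-1}$. Then
\begin{equation}\label{E:cocycle}
c_\delta(hh')=c_\delta(h)+hc_\delta(h')h^{-1}.
\end{equation}
For $h$ in the centraliser $C(g)$ of $g$, let $\chi_g^\delta(h)$ be the coefficient of $g$ in $c_\delta(h)$. The centraliser decomposition \cite[Theorem~2.11.2]{Benson} says that $\delta\mapsto(\chi^\delta_g)_g$ is an isomorphism
\[\HH^1(F\Sn)\cong\bigoplus_g\Hom(C(g),F),\]
where $g$ runs over representatives of the conjugacy classes.

If $g$ has $m_l$ cycles of length $l$ then $C(g)=\prod_l(\Z/l\Z)\wr\Sn[m_l]$. So $\Hom(C(g),F)$ has a basis consisting of the following maps. For $l$ even and $m_l\ge1$, let $\gamma_l$ be the sum, modulo~$2$, of the coordinates in $(\Z/l\Z)^{m_l}$. For $m_l\ge2$, let $\sigma_l$ be the parity of the component in $\Sn[m_l]$. We write $(\lambda,\gamma_l)$ and $(\lambda,\sigma_l)$ for the resulting basis elements of $\HH^1(F\Sn)$, where $\lambda$ is the cycle type of~$g$. Parts equal to $1$ may be omitted from~$\lambda$.

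The \textbf{reflection length} $\ell(g)$ is $n$ minus the number of cycles of~$g$. It satisfies $\ell(gg')\le\ell(g)+\ell(g')$.

\begin{Lemma}\label{L:Leading}
Suppose that $2i\le n$. Modulo basis elements of smaller reflection length, $L_{2i-1}\equiv((2i),\gamma_{2i})$ for $i\ge1$, and $L_{2i-2}\equiv((i,i),\sigma_i)$ for $i\ge2$.
\end{Lemma}

\begin{proof}
Fix $j\ge1$ and write $c=c_{L_j}$, so that $c(s_r)=\sum_{a+b=j}x_r^ax_{r+1}^b$. By \eqref{E:cocycle}, each $c(h)$ involves only permutations of reflection length at most~$j$. Suppose that $\ell(g)=j$.

The terms of reflection length $a$ in $x_r^a$ are the $(a+1)$-cycles with largest entry~$r$, each occurring once. So the coefficient of $g$ in $c(s_r)$ counts the factorisations $g=CC'$ into two cycles, possibly trivial, that have largest entries $r$ and $r+1$ and share at most one entry. There are two possibilities.
\begin{enumerate}
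\item[(I)] The numbers $r$ and $r+1$ are the largest entries of two different cycles of~$g$, and all other cycles are trivial. The coefficient is~$1$.
\item[(II)] The permutation $g$ is a $(j+1)$-cycle that contains $r$ and has largest entry $r+1$. The possible cycles $C$ correspond to the arcs of $g$ that contain $r$ but not $r+1$. If $r=g^d(r+1)$, with $1\le d\le j$, then the coefficient is $d(j+1-d)$.
\end{enumerate}
Let $h=s_{r_1}\dots s_{r_m}\in C(g)$, and set $g_1=g$ and $g_{t+1}=s_{r_t}g_ts_{r_t}$. By \eqref{E:cocycle}, $\chi_g(h)$ is the sum over $t$ of the coefficient of $g_t$ in $c(s_{r_t})$. This is zero if $g$ has more than two non-trivial cycles.

Suppose that $g$ has two non-trivial cycles, and follow them along the sequence $(g_t)$. The steps of type~(I) are exactly those at which their largest entries change order. So $\chi_g(h)=1$ if and only if $h$ interchanges the two cycles. Hence, $\chi_g=\sigma_i$ if both cycles have length~$i$, and $\chi_g=0$ if their lengths differ.

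Suppose that $g$ is a $(j+1)$-cycle. Its largest entry changes by $\pm1$ at each step of type~(I) and is otherwise constant, so the number of these steps is even. If $j$ is even then the steps of type~(II) have even coefficients, so $\chi_g=0$. If $j$ is odd, colour the entries of the cycle alternately with two colours and carry the colouring along the sequence. The colour of the largest entry changes exactly at the steps of type~(II) with $d$ odd. So $\chi_g(h)=1$ if and only if $h$ interchanges the colours. That is, $\chi_g=\gamma_{j+1}$.
\end{proof}

If $\mu$ is a partition of $m\le n$ let $K_\mu\in F\Sn$ be the class sum of cycle type $\mu\cup(1^{n-m})$. The next result implies Theorem~\ref{T:Sym}(a).

\begin{Theorem}\label{T:Basis}
The classes of $K_\mu L_{2i-1}$ and $K_\mu L_{2i-2}$, for $1\le i\le n/2$ and $\mu$ a partition of $n-2i$, form a basis of $\HH^1(F\Sn)$. This remains true if $L_j$ is replaced by $L_j+L_{j-2}$ for all $j\ge2$.
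\end{Theorem}

\begin{proof}
Order the basis elements $(\lambda,\chi)$ first by reflection length and then by the number of points moved. Within each $\lambda$, put $\sigma_1$ last. We claim that the leading terms of $K_\mu L_{2i-1}$ and $K_\mu L_{2i-2}$ are $(\mu\cup(2i),\gamma_{2i})$ and $(\mu\cup(i,i),\sigma_i)$. Each basis element occurs exactly once in this list, and adding $K_\mu L_{j-2}$ only introduces terms of smaller reflection length. So the claim proves the theorem.

The class of $K_\mu L_0$ is given by the sign character on the centraliser of an element of type $\mu\cup(1,1)$, and this involves $\sigma_1$ with coefficient~$1$. For $j\ge1$, Lemma~\ref{L:Leading} allows us to replace $L_j$ with its leading term $(\nu,\chi)$. Represent this by a cocycle $c$ with values in the span of the permutations of type~$\nu$. A product of permutations of types $\mu$ and $\nu$ with overlapping supports comes earlier in the order than a product with disjoint supports. So it remains to find the component at an element $g$ of type $\mu\cup\nu$. Its value at $h\in C(g)$ is the sum of the coefficients in $c(h)$ of those $g'$ of type $\nu$ that are products of cycles of~$g$.

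The group $C(g)$ is generated by the cycles of $g$, which centralise every $g'$, and by involutions that interchange two cycles. If $h$ is an involution then $c(h)$ commutes with $h$ by \eqref{E:cocycle}, so the terms for the $g'$ that do not commute with $h$ cancel in pairs. For a generator $h$, the value is therefore the sum of $\chi(h)$ over the $g'$ that $h$ centralises, where $\chi$ is viewed as a homomorphism on $C(g')$. If $\chi=\gamma_{2i}$ this is $1$ when $h$ is a $2i$-cycle of $g$ and $0$ otherwise. If $\chi=\sigma_i$ it is $1$ when $h$ interchanges two $i$-cycles and $0$ otherwise. This proves the claim.
\end{proof}

By Lemma~\ref{L:Witt}, the classes of the $\partial_{i,j}$ generate the graded $Z$-module $\HH^1(B)$. In particular, $\HH^1(B)$ is zero in degrees less than~$-1$, and
\begin{equation}\label{E:low}
\HH^1(B)_{-1}=F\partial,\qquad\HH^1(B)_0=FE+FE_0+Z_1\partial.
\end{equation}

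\subsection{Brauer homomorphisms}
Let $u\in\Sn$ be an involution. The Brauer homomorphism $\Br_u$ deletes the permutations outside $C(u)$. It is an algebra homomorphism from the centraliser of $u$ in $F\Sn$ to $FC(u)$. It preserves $\tau$ and it kills every commutator $[b,u]$.

Let $\delta$ be a derivation of $F\Sn$ or of $B$, or, if $u$ is even, of~$A$. Then $\delta(u)$ commutes with $u$, and we define
\[\beta_u(\delta)=\Br_u\big(\delta(u)u\big).\]
This is zero if $\delta$ is inner.

\begin{Lemma}\label{L:Square}
If $\delta$ is the Euler derivation of a $\Z$-grading then $\beta_u(\delta)^2=0$.
\end{Lemma}

\begin{proof}
Let $\delta^{(2)}$ multiply the elements of degree $d$ by $\binom d2$. Then
\[\delta^{(2)}(ab)=\delta^{(2)}(a)b+\delta(a)\delta(b)+a\delta^{(2)}(b).\]
Taking $a=b=u$ gives $\delta(u)^2=[\delta^{(2)}(u),u]$, which is killed by $\Br_u$.
\end{proof}

Fix $1\le k\le w$. Set $c_j=s_{2j-1}$ and $u_k=c_1\dots c_k$, and abbreviate $\Br_k=\Br_{u_k}$ and $\beta_k=\beta_{u_k}$. Then $C(u_k)=W_k\times\Sn[n-2k]$, where $W_k\cong(\Z/2\Z)\wr\Sn[k]$ is generated by the $c_j$ and the elements $t_{ij}=(2i-1,2j-1)(2i,2j)$. We identify $\Sn[k]$ with the subgroup generated by the $t_{ij}$. Let $a_j=1+c_j$ and let $\fa$ be the ideal of $FW_k$ generated by $a_1,\dots,a_k$. Then $a_j^2=0$, and $\fa^d$ has a basis consisting of the products of at least $d$ distinct $a_j$ with an element of $\Sn[k]$.

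Selecting the terms that commute with $u_k$ shows that, for $j\le k$,
\[\Br_k(x_{2j-1}+x_{2j})=c_j\qquad\text{and}\qquad\Br_k(x_{2j-1}x_{2j})=\xi_j:=\sum_{i<j}(1+c_ic_j)t_{ij}.\]
Similarly, $\Br_k(x_{2k+r})$ is the Jucys--Murphy element $x'_r$ of $\Sn[n-2k]$. All of these elements commute with each other. Since $\xi_j\in\fa$ is nilpotent we can define
\[\zeta_j=c_j(\xi_j+\xi_j^2+\xi_j^4+\xi_j^8+\cdots).\]
Then $\zeta_j$ and $c_j+\zeta_j$ have sum $c_j$ and product $\xi_j$. Consequently, if a polynomial $h$ is invariant under $c_1,\dots,c_k$ then
\begin{equation}\label{E:subst}
\Br_k\big(h(x_1,\dots,x_n)\big)=h(\zeta_1,c_1+\zeta_1,\dots,\zeta_k,c_k+\zeta_k,x'_1,\dots,x'_{n-2k}).
\end{equation}
The same rule applies to the invariant elements of $\Pol$, because they are limits of invariant polynomials. Under this substitution each pair $(2j-1,2j)$ contributes one variable of residue~$0$, with $y=\zeta_j$, and one of residue~$1$, with $y=a_j+\zeta_j$.

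In particular, $\Br_k(1_B)$ is the identity of $FW_k\otimes B^{(k)}$, where $B^{(k)}$ is the block of $F\Sn[n-2k]$ indexed by $(n_0-k,n_1-k)$. It has weight $w-k$. Since $d_f(u_k)u_k=g_1+g_3+\dots+g_{2k-1}$, Lemma~\ref{L:Witt} and \eqref{E:subst} give
\begin{equation}\label{E:beta}
\beta_k(b\,\partial_f)=\Br_k(b)\sum_{j=1}^kc_j\big(f_0(\zeta_j)+f_1(a_j+\zeta_j)\big),\qquad\text{for }b\in Z.
\end{equation}

First take $k=1$, so that $\zeta_1=0$. Let $\rho:Z\to Z(B^{(1)})$ be $\Br_1$ followed by $c_1\mapsto1$. By \eqref{E:subst}, $\rho(\epsilon_{i,d})=\epsilon_{i,d}$, so $\rho$ is a surjective homomorphism of graded algebras. Define the following space of derivations of~$B$:
\[\fn=\sum_{j\ge1}Z\partial_{0,j}+\sum_{j\ge2}Z\partial_{1,j}.\]
It is graded, and $[\partial,\fn]\subseteq\fn$ by \eqref{E:bracket}.

\begin{Corollary}\label{C:Kernel}
If $\delta$ is a derivation of $B$ and $\beta_1(\delta)=0$, then $\delta$ is the sum of an inner derivation and an element of~$\fn$.
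\end{Corollary}

\begin{proof}
Let $N\subseteq\HH^1(F\Sn)$ be generated, over the centre, by the $d_f$ with $f\in x(x+1)^2F[x]$. Let $m$ be the number of partitions of $n-2$. By Theorem~\ref{T:Basis}, $N$ has codimension at most~$2m$. We have $d_f(c_1)=f(c_1)$, so $\beta_1$ vanishes on $N$, while $\beta_1(L_0)=1$ and $\beta_1(L_1)=c_1$. So the image of $\beta_1$ is the $FW_1$-submodule of $FW_1\otimes Z(F\Sn[n-2])$ generated by $\Br_1(Z(F\Sn))$. By \eqref{E:subst} and Nakayama's lemma this is the whole module, which has dimension~$2m$. Hence, $N=\ker\beta_1$. Now project onto $B$ and apply Lemma~\ref{L:Witt}.
\end{proof}

Next, set $P=\zeta_1+\dots+\zeta_k$ and $Q=a_1+\dots+a_k$. These elements of $\fa$ commute, $Q^2=0$, and $P\equiv\sum_{i<j}(a_i+a_j)t_{ij}\pmod{\fa^2}$.

\begin{Lemma}\label{L:PQ}
\begin{enumerate}
\item If $k=3$ then $P^2$ and $PQ$ are linearly independent modulo~$\fa^3$.
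\item If $k=4$ then $\tau(P^2a_1a_4t_{12}t_{23})=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Work modulo $\fa^3$. A $3$-cycle on $\{1,2,3\}$ has three factorisations into two transpositions, and each contributes $a_1a_2+a_1a_3+a_2a_3$ to its coefficient in~$P^2$. So this coefficient is $a_1a_2+a_1a_3+a_2a_3$. On the other hand, $PQ$ involves only transpositions, and for $k=3$ the coefficient of $t_{12}$ in $PQ$ is $(a_1+a_2)a_3$. This proves~(a).

For (b), note that $\fa^5=0$ and that only the coefficient of $(t_{12}t_{23})^{-1}$ in $P^2$ contributes. For some $i\le3$ the result is $\tau\big((a_1a_2+a_1a_3+a_2a_3)a_ia_4\big)=\tau(a_1a_2a_3a_4)=1$.
\end{proof}

Suppose that $w\ge3$. By \eqref{E:beta}, $\beta_3$ maps $\HH^1(B)$ into $FW_3\otimes Z(B^{(3)})$. Let $\bar\beta$ be $\beta_3$ followed by the projection of $Z(B^{(3)})$ onto its degree zero component~$F$. By \eqref{E:subst}, the corresponding specialisation of $\Br_3$ sends $Z_d$ into $\fa^d$, $p_0$ to $P$, and $p_1$ to $P+Q$. So \eqref{E:beta} shows that $\bar\beta\big(\HH^1(B)_d\big)\subseteq\fa^{d+1}$ and that
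\begin{equation}\label{E:betabar}
\begin{aligned}
\bar\beta(E_0)&\equiv P,&\quad\bar\beta(E)&\equiv Q&&\pmod{\fa^2},\\
\bar\beta(p_1E_0)&\equiv P^2+PQ,&\quad\bar\beta(\partial_{1,2})&\equiv P^2&&\pmod{\fa^3}.
\end{aligned}
\end{equation}

\subsection{Uniqueness of the Brundan--Kleshchev grading}
The next lemma uses Murray's theorem~\cite{Murray} that, in characteristic~$2$, the squares of the central elements of $F\Sn$ are exactly the linear combinations of the $2$-regular class sums. It is not needed for Theorem~\ref{T:Main}(a).

\begin{Lemma}\label{L:Murray}
If $w\ge3$ then $p_0^2$ and $p_1^2$ are linearly independent.
\end{Lemma}

\begin{proof}
Applying $\rho$ repeatedly, we may assume that $w=3$. Then $B$ has three simple modules. Choose corresponding primitive idempotents $f_1,f_2,f_3\in B_0$. Modulo $[F\Sn,F\Sn]$ they are linearly independent. Each is equal to all of its $2^m$th powers, so modulo commutators each is a linear combination of $2$-regular elements. By Murray's theorem, the vectors $\big(\tau(b^2f_j)\big)_{1\le j\le3}$, for $b\in Z$, therefore span~$F^3$. By \eqref{E:trace} this vector is zero when $b\in Z_{\ge2}$. Since squaring is additive on $Z$, the elements $1$, $p_0^2$ and $p_1^2$ are linearly independent.
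\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sym}(b)]
The grading on $B$ is non-trivial because $Z_1\ne0$. Let $\delta$ be the Euler derivation of any $\Z$-grading on~$B$. By \eqref{E:low}, its class has the form
\[\mu\partial+\nu E+\lambda E_0+b\,\partial+\delta^+,\]
where $\lambda,\mu,\nu\in F$, $b\in Z_1$ and $\delta^+$ is a sum of derivations of positive degree. By \eqref{E:beta}, setting $c_1=1$ in $\beta_1(\delta)$ gives $\mu+\rho(b)$ plus terms of degree at least~$2$. So Lemma~\ref{L:Square} forces $\mu=0$ and $\rho(b)^2=0$. Hence, $b=0$ by Lemma~\ref{L:Murray} applied to $B^{(1)}$. Now $0=\bar\beta(\delta)^2\equiv\lambda^2P^2\pmod{\fa^3}$ by \eqref{E:betabar}, so $\lambda=0$. The result follows from Lemma~\ref{L:Rank}, with $\mathfrak p=\HH^1(B)_{\ge1}$ and $\mathfrak q=FE$.
\end{proof}

\section{Gradings on the blocks of $\An$}\label{S:Alt}

We now turn to Theorem~\ref{T:Main}. Because the index of $\An$ in $\Sn$ is equal to the characteristic, a derivation of $A$ need not extend to~$B$. We first show that the failure is confined to positive degrees, and then we test the derivations that remain.

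\subsection{The derivations of $A$}
A linear map $f:B\to B$ has \textbf{degree at least} $d$ if it is a sum of homogeneous maps of degrees at least~$d$. It is \textbf{even} if it commutes with~$D$, in which case it preserves~$A$. The map $\ev(f)=f+[D,f]$ is a projection onto the even maps, and $\ev(\ad b)=\ad(b+Db)$, where $b+Db\in A$. If $f$ is homogeneous of degree $d$ then $\ev(f)=(d+1)f+[\partial,f]$. Comparing degrees shows that an even map $f$, with homogeneous components $f_d$, satisfies
\begin{equation}\label{E:even}
f=\sum_{d\in2\Z}\ev(f_d)=\sum_{d\in2\Z}\big(f_d+[\partial,f_d]\big).
\end{equation}

The derivations $E_0$ and $z\partial$ are even, so they restrict to~$A$. Since $\partial=E$ on $A$, both of them preserve $A\cap B_{\ge d}$ for all~$d$. A derivation of $A$ is \textbf{positive} if it maps $A\cap B_{\ge d}$ into $B_{\ge d+1}$ for all~$d$. Positive derivations are nilpotent.

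\begin{Theorem}\label{T:DerA}
Suppose that $w\ge4$. Then every derivation of $A$ is the sum of an inner derivation and a derivation
\[\lambda E_0+\mu z\partial+\delta^+,\]
where $\lambda,\mu\in F$, the derivation $\delta^+$ is positive, and $\mu=0$ if $w$ is even.
\end{Theorem}

\begin{proof}
Let $\delta$ be a derivation of~$A$. Write $c=s_1$, so that $B=A\oplus Ac$. Define even linear maps $\tilde\delta$ and $\delta_1$ on $B$ by
\[\tilde\delta(ac^m)=\delta(a)c^m\qquad\text{and}\qquad\delta_1(ac^m)=\big(\delta(a)+c\,\delta(cac)\,c\big)c^m,\]
for $a\in A$ and $m=0,1$. The restriction of $\delta_1$ to $A$ commutes with conjugation by~$c$, so $\delta_1$ is a derivation of~$B$. Considering separately $b\in A$ and $b\in Ac$ shows that
\begin{equation}\label{E:defect}
\tilde\delta(bb')=\tilde\delta(b)b'+b\tilde\delta(b')+D(b)\delta_1(b'),\qquad\text{for }b,b'\in B.
\end{equation}

\smallskip\noindent\textbf{Step 1.} \emph{There exist $a\in A$ and an even derivation $\delta_2$ of degree at least~$2$ such that $\delta_1=\delta_2+\ad a$.}

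If $u$ is an odd involution then \eqref{E:defect} gives $u\delta_1(u)=[\tilde\delta(u),u]$, so $\beta_u(\delta_1)=0$. In particular, $\beta_1(\delta_1)=0$ and $\bar\beta(\delta_1)=0$. By Corollary~\ref{C:Kernel}, $\delta_1$ differs from some $h\in\fn$ by an inner derivation. Since $\ev(\fn)\subseteq\fn$, we may assume that $h$ is even. Now $\fn$ is non-negatively graded, $\fn_0=FE_0$ and
\[\fn_2=Z_2E_0+Z_1\partial_{0,2}+Z_1\partial_{1,2}+F\partial_{0,3}+F\partial_{1,3}.\]
As $\bar\beta(h)=0$, the component $h_0$ vanishes by \eqref{E:betabar}. By \eqref{E:even} and \eqref{E:bracket},
\begin{equation}\label{E:h1}
h_1=[\partial,h_2]\in(\partial Z_2)E_0+(\partial Z_1)\partial_{0,2}+F\partial_{1,2}.
\end{equation}

Suppose that $w$ is even. Then $h_1=\kappa p_1E_0+\kappa'\partial_{1,2}$ for some $\kappa,\kappa'\in F$, by \eqref{E:dZ}. Therefore, $0=\bar\beta(h)\equiv\kappa(P^2+PQ)+\kappa'P^2\pmod{\fa^3}$. So $h_1=0$ by Lemma~\ref{L:PQ}(a), and we take $\delta_2=h$.

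Suppose that $w$ is odd. By \eqref{E:h1} and \eqref{E:dZ}, the central element $\delta_1(z)=h(p)$ belongs to $Fp_0^2+Fp_1^2+Z_{\ge3}$. Applying \eqref{E:defect} to both sides of $zb=bz$ gives
\[z\delta_1=\delta_1(z)D+\ad\tilde\delta(z).\]
Applying $\beta_1$ shows that $\rho(\delta_1(z))=0$. So $\delta_1(z)\in Z_{\ge3}$, by Lemma~\ref{L:Murray} for $B^{(1)}$. We take $\delta_2=z^{-1}\delta_1(z)D$, which is even because $z$ and $\delta_1(z)$ are both odd.

In both cases $\delta_1+\delta_2$ is an even inner derivation, so it equals $\ad a$ for some $a\in A$.

\smallskip\noindent\textbf{Step 2.}
Define $f(b)=\tilde\delta(b)+D(b)a$. Then $f$ is an even linear map that extends~$\delta$, and \eqref{E:defect} becomes
\[f(bb')=f(b)b'+bf(b')+D(b)\delta_2(b').\]
The last term raises degrees by at least one. Hence, $f^-=\sum_{d\le0}f_d$ is a derivation of~$B$. It is even by \eqref{E:even}, so $f+f^-$ restricts to a positive derivation of~$A$.

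By \eqref{E:low}, $f^-$ is the sum of an inner derivation and $\kappa\partial+\nu E+\lambda E_0+b\,\partial$, for some $\kappa,\nu,\lambda\in F$ and $b\in Z_1$. Applying $\ev$ gives
\[f^-=\ad a'+\nu D+\lambda E_0+(b+\partial b)\partial,\qquad\text{for some }a'\in A.\]
The derivation $D$ vanishes on~$A$. By \eqref{E:dZ}, we can write $b+\partial b=\mu z+b'$, where $b'\in Z_1$, $\partial b'=0$, and $\mu=0$ if $w$ is even. Finally, $b'\partial$ is even and agrees with $b'E$ on~$A$, so it restricts to a positive derivation.
\end{proof}

\subsection{The obstruction}
It remains to show that $E_0$ cannot occur in an Euler derivation. We have no formula for the Brauer image of an arbitrary positive derivation. Instead, we pair with an element whose degree is so large that the positive part makes no contribution.

Suppose that $w\ge4$ and set $u=u_4\in\An$. Let $e$ be the sum of the idempotents $e(\bi)$ such that $i_{2j-1}\ne i_{2j}$ for $1\le j\le4$. Then $e\in A$ commutes with $c_1,\dots,c_4$, and $\Br_4(e)=\Br_4(1_B)$ by \eqref{E:subst}.

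\begin{Lemma}\label{L:Degrees}
We have $e(1+c_j)\in B_{\ge1}$ for $1\le j\le4$, and $e\,t_{j,j+1}\,e\in B_{\ge0}$ for $1\le j\le3$.
\end{Lemma}

\begin{proof}
By \eqref{E:psi},
\begin{equation}\label{E:s}
e(\bi)s_r\in\begin{cases}
e(\bi)\psi_r+B_{\ge0},&\text{if }i_r=i_{r+1},\\
e(\bi)(1+\psi_r+y_r+y_{r+1})+B_{\ge2},&\text{if }i_r\ne i_{r+1}.
\end{cases}
\end{equation}
This proves the first claim. For the second, let $r=2j$ and $m=1+c_jc_{j+1}$. Then $t_{j,j+1}=s_rc_jc_{j+1}s_r$ and $m$ commutes with $e$, so
\[e\,t_{j,j+1}\,e=e+es_r(1-e)\,m\,(1-e)s_re+(es_re)\,m\,(es_re).\]
By \eqref{E:s}, $m\in B_{\ge-2}$. Both $es_r(1-e)$ and $(1-e)s_re$ lie in $B_{\ge1}$, because $s_r$ commutes with $e(\bi)$ when $i_r=i_{r+1}$. So the middle term lies in $B_{\ge0}$.

Let $e'$ be the sum of those $e(\bi)$ occurring in $e$ for which $i_{r-1}i_ri_{r+1}i_{r+2}$ is $0110$ or $1001$. By \eqref{E:s}, the last term lies in $B_{\ge-1}$ and its component of degree $-1$ is
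\[\psi_re'(\psi_{r-1}+\psi_{r+1}+y_{r-1}+y_r+y_{r+1}+y_{r+2})e'\psi_r.\]
This is zero because $e'\psi_{r\pm1}e'=0$, the sum of the four $y$'s commutes with $\psi_r$, and $\psi_r^2e'=0$.
\end{proof}

\begin{Proposition}\label{P:Obstruction}
Suppose that $w\ge4$ and that $\delta=\lambda E_0+\mu z\partial+\delta^+$, where $\delta^+$ is a positive derivation of~$A$. If $\beta_4(\delta)^2=0$ then $\lambda=0$.
\end{Proposition}

\begin{proof}
By \eqref{E:trace}, there is an element $b'\in B^{(4)}$ of degree $w-4$ with $\tau(b')=1$. Write it as a homogeneous polynomial in the quiver Hecke generators. Replace $y_r$ and $\psi_r$ by $y_{8+r}$ and $\psi_{8+r}$, and replace $e(\mathbf j)$ by the sum of the $e(\bi)$ such that $\bi$ ends in~$\mathbf j$. The result is an element $\tilde b\in B_{w-4}$ that commutes with~$u$. By \eqref{E:psi} and \eqref{E:subst}, $\Br_4(\tilde b)=1\otimes b'$. Set
\[b=(1+c_1)(1+c_4)\,e\,t_{12}\,e\,t_{23}\,e\,\tilde b.\]
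Then $b$ commutes with $u$ and $\Br_4(b)=a_1a_4t_{12}t_{23}\otimes b'$. By Lemma~\ref{L:Degrees}, $b\in B_{\ge w-2}$.

Let $\delta_0=\lambda E_0+\mu z\partial$, and set $X=e\delta(u)e$ and $X_0=e\delta_0(u)e$. Both elements commute with~$u$. Any derivation $\delta'$ of $A$ satisfies $e\delta'(e)e=0$, so
\[e\delta'(u)e=e\,\delta'\big(e(1+u)\big)\,e.\]
By Lemma~\ref{L:Degrees}, $e(1+u)\in A\cap B_{\ge1}$. Hence, $X_0\in B_{\ge1}$ and $X+X_0\in B_{\ge2}$, so that $X^2+X_0^2\in B_{\ge3}$. By \eqref{E:trace},
\[\tau(X_0^2b)=\tau(X^2b)=\tau\big(\beta_4(\delta)^2\Br_4(b)\big)=0.\]
On the other hand, \eqref{E:beta} gives
\[\beta_4(\delta_0)=\lambda\sum_{j=1}^4c_j\zeta_j+\mu\Br_4(z)\sum_{j=1}^4c_j\]
in $FW_4\otimes B^{(4)}$. All of the terms commute, $c_j^2=1$ and $(c_1+\dots+c_4)^2=0$. So $\Br_4(X_0^2)=\beta_4(\delta_0)^2=\lambda^2P^2\otimes1$. By Lemma~\ref{L:PQ}(b),
\[\tau(X_0^2b)=\lambda^2\,\tau(P^2a_1a_4t_{12}t_{23})\,\tau(b')=\lambda^2.\]
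Therefore, $\lambda=0$.
\end{proof}

\begin{Remark}
Since $E_0^2=E_0$, the eigenspaces of $E_0$ define a $\Z/2\Z$-grading on~$A$. For $w\ge4$, Proposition~\ref{P:Obstruction} shows that $E_0$ is not inner, and that this $\Z/2\Z$-grading does not lift to a $\Z$-grading. So $\HH^1(A)$ contains a non-zero toral element even when $\Out(A)$ contains no non-trivial torus.
\end{Remark}

\subsection{The classification}
All of the ingredients for the remaining results of the introduction are now available.

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Suppose that $w\ge4$ and let $\delta$ be the Euler derivation of a $\Z$-grading on~$A$. Write $\delta$ as in Theorem~\ref{T:DerA}. Since $\beta_4$ vanishes on inner derivations, Lemma~\ref{L:Square} and Proposition~\ref{P:Obstruction} show that $\lambda=0$. Apply Lemma~\ref{L:Rank}, taking $\mathfrak p$ to be the classes of the positive derivations, with $\mathfrak q=0$ if $w$ is even and $\mathfrak q=Fz\partial$ if $w$ is odd. It follows that $\Out(A)$ has rank zero if $w$ is even, which proves~(a), and rank at most one if $w$ is odd.

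If $w\ge3$ is odd then $A$ is graded by Theorem~\ref{T:KLR}(b), via the isomorphism $A\cong B^\partial$. The element $p_0\in B^\partial$ is central of degree one, and it is non-zero by Lemma~\ref{L:Murray}. Inner automorphisms fix the centre, so this grading is non-trivial. Finally, if $w=2$ then $A$ has a Klein four defect group, so it has a non-trivial grading by~\cite{Bo:dihedral}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:AllPrimes}]
If $p$ is odd then, by \cite[Theorem~A and \S3]{BM}, each block of positive defect is graded and has a non-degenerate homogeneous trace form of non-zero degree. Inner automorphisms preserve trace forms, so this grading is non-trivial. For $p=2$ the first statement is Theorem~\ref{T:Main}.

The weights of the $2$-blocks of $\Sn$ are the non-negative integers of the form $\frac12\big(n-\binom m2\big)$. If $n\le7$ they are at most~$3$, and if $n=10$ they are $5$, $2$ and~$0$. For $n=8$, $9$ and $12$ the principal block has weight $4$, $4$ and~$6$. If $n\ge11$ is odd then $\frac{n-1}2$ and $\frac{n-3}2$ are weights, and if $n\ge14$ is even then so are $\frac n2$ and $\frac n2-3$. In each of these pairs both numbers are at least~$4$ and one of them is even.
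\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Derived}]
The identity component of the outer automorphism group is invariant under derived equivalences of finite dimensional algebras \cite{HZS,R:Aut}, and under stable equivalences of Morita type between self-injective algebras~\cite{R:Aut}. Now apply Theorem~\ref{T:Main}(a).
\end{proof}

\end{document}
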